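\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Minimax Rates for Poisson Inverse Problems under $\ell_q$-ball Sparsity\\ from Low to High Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimax mean-squared error for estimating a probability vector $f^*\in\R^p$ from $y\sim\mathrm{Poisson}(TAf^*)$. The matrix $A$ is positive, flux-preserving and nearly isometric, and the coefficients of $f^*$ in an orthonormal basis lie in an $\ell_q$-ball of radius $R_q$. In this setting matching bounds were known only for large intensity $T$. For the Haar basis and $0<q\le1$ we determine the rate up to constants for every $T$. For the cosine and Hadamard bases and $0\le q\le 1$ we show that the known rate $R_q(\log p/T)^{1-q/2}$ is not optimal at lower intensities, where it gives way to
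\[
R_q^{2/(4-q)}\Big(\frac{\log p}{pT}\Big)^{(2-q)/(4-q)}.
\]
Our bounds agree up to constants outside two narrow transition windows, and up to logarithmic factors inside them. The main tool is a sharp bound on the metric entropy of the intersection of two $\ell_1$-balls in incoherent bases.
\end{abstract}

\section{Introduction}

Photon-limited imaging and other counting experiments are often described by the Poisson inverse problem
\begin{equation}\label{eq:model}
y\sim\mathrm{Poisson}(TAf^*).
\end{equation}
The counts $y_1,\dots,y_n$ are independent, the intensity $T>0$ is known, and $f^*\in\R^p$ is an unknown probability vector. The known matrix $A\in\R^{n\times p}$ is non-negative and its columns sum to at most one, so the instrument cannot create flux \cite{RWHM}.

Let $D=[d_1,\bar D]$ be an orthonormal basis with $d_1=p^{-1/2}\one$. For $0\le q\le1$ put
\[
\F=\{f\in\R_+^p:\ \|f\|_1=1,\ \|\bar D^\top f\|_q^q\le R_q\},
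\qquad
\M=\inf_{\hat f}\sup_{f^*\in\F}\E\|\hat f-f^*\|_2^2 .
\]
For $q=0$ the constraint allows at most $R_0\ge1$ non-zero coefficients. As in earlier work, $D$ is the discrete cosine (DCT), Hadamard (DHT) or Haar wavelet (DWT) basis.

Jiang, Raskutti and Willett \cite{JRW} treated $q=0$. For the DCT and DHT with $R_0=s$, they placed $\M$ between $\min\{1/p,\ s\log(p/s)/T\}$ and $\min\{s/p,\ s\log p/T\}$, and pointed out the gap at low intensity. Li and Raskutti \cite{LR} treated $0<q\le1$. They proved that the Lasso has error $O(R_q(\log p/T)^{1-q/2})$ when $T>2n\log p$. Their lower bound matches this when $T\gtrsim p^{1/(1-q)}$ for the DCT and DHT, and when $T\gtrsim p^2$ for the DWT. Below these thresholds their two bounds differ by powers of $p$.

This paper closes these polynomial gaps. The physical constraints place $f^*$ in an $\ell_1$-ball of the pixel basis, so $f^*$ is weakly sparse in two bases at once. When the bases are incoherent, the two constraints together are much stronger than either alone.

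\subsection{Our Contributions}
\begin{itemize}
\item We prove lower and upper bounds on $\M$ for all $T$ and $R_q$, with no condition relating $T$ to $n$ other than near-isometry of the design (Theorems \ref{thm:lower} and \ref{thm:upper}).
\item For the DWT these bounds always match up to constants. For the DCT and DHT they match outside two transition windows and reveal a new intermediate regime (Corollary \ref{cor:rate}). For $q=0$ the rate in that regime is $\sqrt{s\log p/(pT)}$.
\item We bound the entropy of the vectors that are weakly sparse in two incoherent bases (Theorem \ref{thm:entropy}). The bound removes a logarithm from the classical estimate, and it is sharp.
\end{itemize}

Section \ref{sec:main} states the results. Section \ref{sec:disc} discusses them and says what remains open. The proofs are in Section \ref{sec:proofs}, with the more technical lemmas in the appendix.

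\section{Assumptions and Main Results}\label{sec:main}

Throughout, $p\ge4$. For the DHT and DWT, $p$ is a power of two, and for the DWT we take $q>0$. We call the DCT and DHT \emph{flat}, since their entries are at most $\sqrt{2/p}$ in absolute value. Let $u=\one/p$ be the uniform vector, and let
\[
H(x)=x\log(e+p/x).
\]
This function is increasing, and $H(tx)\le tH(x)$ for $t\ge1$. Unless stated otherwise, the constants $c,C$ and those in $\lesssim$ and $\asymp$ depend only on $k_1,k_2$ below and, for the DWT, on $q$.

At resolution $\eps>0$, the effective sparsities in the pixel basis and in $D$ are
\[
s_1(\eps)=\eps^{-2},\qquad s_2(\eps)=(R_q\eps^{-q})^{2/(2-q)} .
\]
Define the \emph{effective dimension}
\[
\nu(\eps)=\begin{cases}\min\{s_1,\ s_2,\ p\}&\text{for the DWT,}\\[2pt]
\min\{s_1,\ s_2,\ p,\ s_1s_2/p\}&\text{for the flat bases,}\end{cases}
\]
and the radii
\[
\eps_0=\max\{\eps:\nu(\eps)\ge1\},\qquad
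\eps_*=\max\{\eps\le\eps_0:\ T\eps^2\le H(\nu(\eps))\}.
\]
Thus $\eps_0^2=\min\{1,\ R_q^{2/q},\ R_qp^{q/2-1}\}$, where the second term is omitted for $q=0$ and the third is omitted for the DWT.

\subsection{Minimax Lower Bound}

\begin{assumption}\label{as:1}
All entries of $A$ lie in $[1/(2n),1/n]$.
\end{assumption}

This is equivalent to Assumption 2.1 of \cite{LR}, and it implies the physical constraints.

\begin{assumption}[near-isometry at resolution $\eps$]\label{as:2}
There are constants $k_1,k_2>0$ such that for all $f,g\in\F$,
\[
k_1\|f-g\|_2-k_2\eps\ \le\ \sqrt n\,\|A(f-g)\|_2\ \le\ k_2(\|f-g\|_2+\eps).
\]
\end{assumption}

This takes the place of the restricted isometry and restricted eigenvalue conditions of \cite{JRW,LR}. We verify it for random designs in Section \ref{sec:design}.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le\eps_0$, and let Assumptions \ref{as:1} and \ref{as:2} hold. Write $\nu=\nu(\eps)$. Put $\ell=\log(e+p/\nu)$ if $D$ is the DWT or $p\eps^2\le1/\log p$, and $\ell=\log(e+p\eps^2)$ otherwise. Then
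\[
\M\ \ge\ c\min\Big\{\eps^2,\ \frac{\nu\ell}{T}\Big\}.
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item Only the upper inequality of Assumption \ref{as:2} is used.
\item For flat bases, the hypotheses used in \cite{JRW,LR} stay within $O(p^{-1/2})$ of $u$, so they cannot give a lower bound above order $1/p$. Ours include sums of narrow positive bumps, which can be much farther from $u$.
\end{itemize}

\subsection{Minimax Upper Bound}

\begin{theorem}\label{thm:upper}
Let $0<\eps\le\eps_0$, and let Assumptions \ref{as:1} and \ref{as:2} hold. Write $\nu=\nu(\eps)$. Put $\omega=1$ if $D$ is the DWT or $\max\{s_1(\eps),s_2(\eps)\}\ge p$, and $\omega=\min\{\log p,\ 1+(\log p)^6/\nu\}$ otherwise. Then
\[
\M\ \le\ C\min\Big\{\eps_0^2,\ \eps^2+\frac{\omega H(\nu)}{T}\Big\}.
\]
\end{theorem}

\begin{corollary}\label{cor:rate}
Let Assumptions \ref{as:1} and \ref{as:2} hold with $\eps=\eps_*$.
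\begin{enumerate}
\item[(a)] For the DWT, $\M\asymp\eps_*^2$.
\item[(b)] For the flat bases, $\eps_*^2/\log p\lesssim\M\lesssim\eps_*^2\log p$.
\item[(c)] For the flat bases, $\M\asymp\eps_*^2$ in each of the following cases:
\begin{itemize}
\item $p\eps_*^2\le1/\log p$;
\item $s_2(\eps_*)\ge p$;
\item $p\eps_*^2\ge p^\gamma$ for a fixed $\gamma>0$, and $\nu(\eps_*)\notin(1,(\log p)^6)$. Here the constants also depend on $\gamma$.
\end{itemize}
\end{enumerate}
\end{corollary}

\noindent\textbf{Remarks:}
\begin{itemize}
\item If $\nu(\eps_*)\le p^{1-\gamma}$, then $H(\nu(\eps_*))\asymp_\gamma\nu(\eps_*)\log p$. Solving for $\eps_*$ gives
\begin{equation}\label{eq:explicit}
\eps_*^2\asymp_\gamma\min\bigg\{\eps_0^2,\ \sqrt{\frac{\log p}{T}},\ R_q\Big(\frac{\log p}{T}\Big)^{1-\frac q2},\ R_q^{\frac2{4-q}}\Big(\frac{\log p}{pT}\Big)^{\frac{2-q}{4-q}}\bigg\},
\end{equation}
where the last term is omitted for the DWT.
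\item The estimator is least squares over a finite subset of $\F$, or the constant $u$. We do not claim that it can be computed in polynomial time.
\end{itemize}

\subsection{Entropy of Vectors that are Sparse in Two Bases}

Let $\mathcal N(W,\delta)$ be the least number of Euclidean balls of radius $\delta$ that cover $W$. For an orthogonal $p\times p$ matrix $U$ and numbers $s_1,s_2>0$, put
\[
W(s_1,s_2)=\{w\in\R^p:\ \|w\|_2\le1,\ \|w\|_1^2\le s_1,\ \|Uw\|_1^2\le s_2\}.
\]

\begin{theorem}\label{thm:entropy}
Suppose that $|U_{ji}|\le\kappa/\sqrt p$ for all $i,j$, and that $h=\kappa^2s_1s_2/p\ge1$. Then for $0<\delta<1$,
\[
\log\mathcal N(W(s_1,s_2),\delta)\ \le\ C_\delta\,H\big(\min\{h+(\log p)^6,\ h\log p\}\big),
\]
where $C_\delta$ depends only on $\delta$.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The bound $H(h\log p)$ is the classical one from Maurey's empirical method \cite{Carl,RV}. What is new is the bound $H(h)$ for $h\ge(\log p)^6$. Without it, the intermediate rate in \eqref{eq:explicit} would be known only up to a power of $\log p$.
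\item The new bound is sharp. Let $U$ be the DHT, let $\kappa=1$, and let $s_1\le s_2\le p$ be powers of two with $s_1\le p/2$. Split the coordinates into $s_2$ equal dyadic blocks. The normalized indicator of any union of $h$ blocks lies in $W(s_1,s_2)$. By Lemma \ref{lem:pack} below, $\log\mathcal N(W(s_1,s_2),0.1)\ge0.4\,h\log(p/s_1)\gtrsim H(h)$.
\end{itemize}

\subsection{Random Designs}\label{sec:design}

\begin{proposition}\label{prop:design}
Let the entries of $A$ be independent and uniform on $\{1/(2n),1/n\}$, and put $\tilde K=\min\{p,\lceil4s_1(\eps)\rceil,\lceil4s_2(\eps)\rceil\}$. If $n\ge CH(\tilde K)$, then Assumption \ref{as:2} holds with $k_1=1/8$ and $k_2=1/2$ with probability at least $1-2e^{-cn}$.
\end{proposition}

If $\eps^2=R_q(\log p/T)^{1-q/2}$, then $s_2(\eps)=R_q(\log p/T)^{-q/2}$. So in the regime studied in \cite{LR} we ask for no more rows than they do, up to a constant. In the intermediate regime $\eps_*$ is smaller than their error bound, and for $q>0$ our condition asks for more rows. We have not shown that they are necessary.

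\section{Discussion}\label{sec:disc}

\subsection{Dependence on $T$}

Take a flat basis, $R_q=1$, $0<q<1$ and $T=p^\tau$ with $\tau$ fixed. Corollary \ref{cor:rate} gives the following rates, up to constants depending on $q$ and $\tau$.
\begin{center}
\begin{tabular}{ll}
\toprule
Range of $\tau$ & Minimax risk\\
\midrule
$0<\tau<1-q/2$ & $p^{q/2-1}$\\
$1-q/2<\tau<2/(2-q)$ & $(\log p/(pT))^{(2-q)/(4-q)}$\\
$2/(2-q)<\tau<2/q$ & $(\log p/T)^{1-q/2}$\\
$\tau>2/q$ & $p/T$\\
\bottomrule
\end{tabular}
\end{center}
The bounds of \cite{LR} match on the part of the third line where $\tau\ge1/(1-q)$. Their rate is in fact optimal on the whole third line. On the first two lines it exceeds the minimax risk by a power of $p$. For the DWT with $R_q=1$, their rate is optimal for all $0<\tau<2/q$.

For $q=0$ and $R_0=s\le p^{1-\gamma}$, formula \eqref{eq:explicit} for the flat bases reads
\[
\eps_*^2\asymp_\gamma\min\Big\{\frac sp,\ \sqrt{\frac{s\log p}{pT}},\ \frac{s\log p}{T}\Big\}.
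\]
When $s$ is a power of $p$, this shows that neither low-intensity bound of \cite{JRW} is tight in general.

\subsection{The transition windows}\label{sec:windows}

For flat bases, part (c) of Corollary \ref{cor:rate} leaves out two windows:
\[
1/\log p<p\eps_*^2<p^{\gamma}\qquad\text{and}\qquad 1<\nu(\eps_*)<(\log p)^6 .
\]
If $T$ and $R_q$ are fixed powers of $p$, both windows are avoided for small $\gamma$ and large $p$, unless the pair of exponents lies on one of finitely many lines. Inside the windows we have not determined the exact logarithmic factor.

Some exception is unavoidable, because $\M\asymp\eps_*^2$ is false in the second window. Take the DHT with $p=4^r$ and $R_q=p^{(1-q)/2}$, so that $\eps_0^2=p^{-1/2}$ and $s_2(\eps_0)=\sqrt p$. Following \cite{BLLMR}, consider the uniform distributions on the $r$-dimensional subspaces of $\mathbb F_2^{2r}$. There are at least $2^{r^2}$ of them. Each has $\sqrt p-1$ non-zero non-constant Hadamard coefficients and lies within $\eps_0$ of $u$, so it belongs to $\F$ by \eqref{eq:member} below. Two distinct subspaces share at most half of their points, so the distributions are $\eps_0$-separated. At $T=\sqrt p\,(\log p)^2$, Lemma \ref{lem:fano} gives $\M\gtrsim p^{-1/2}$, whereas $\eps_*^2\asymp p^{-1/2}(\log p)^{-(2-q)/(4-q)}$.

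We also leave open whether a polynomial-time estimator attains the intermediate rate.

\subsection{Comparison to related results}

The rates for a single $\ell_q$-ball go back to \cite{DJ}, and to \cite{RWY} for regression. Weighted Lasso estimators for Poisson data are analysed in \cite{Hunt}. The passage from local entropy to risk is due to Le Cam \cite{LeCam} and Birg\'e \cite{Birge}; see \cite{Neykov} for a general characterization in the Gaussian model. Our contribution is to compute that entropy for $\F$.

The quantity $s_1s_2/p$ is the one in the Donoho--Stark uncertainty principle \cite{DS}. Covering estimates for an $\ell_1$-ball viewed in an incoherent basis underlie the restricted isometry bounds of \cite{RV,HR}, and the recent sharp bound of Burstein, Iosevich and Krause \cite{BIK}. Those results concern row sampling, where two logarithmic factors are needed for the DHT \cite{BLLMR}. The entropy of a class with one Fourier $\ell_1$ constraint is studied in \cite{IHKV}. We do not know how to deduce Theorem \ref{thm:entropy} from these works.

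Our key step, Lemma \ref{lem:free}, says that two random matrices behave like free random variables. Creation and annihilation operators on a discrete cube were used to model freeness by Speicher \cite{Speicher} and Biane \cite{Biane}. Condition (iii) of the lemma is similar in spirit to the parameter that controls crossings in \cite{BBvH}, and the last step of its proof resembles the matrix Efron--Stein arguments of \cite{PMT}. Our proof is self-contained.

\section{Proofs}\label{sec:proofs}

Write $\rho(f,g)=\sqrt n\|A(f-g)\|_2$. By Assumption \ref{as:1}, the entries of $Af$ lie in $[1/(2n),1/n]$ for every probability vector $f$.

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{lemma}\label{lem:fano}
Let Assumptions \ref{as:1} and \ref{as:2} hold. Suppose that $f_1,\dots,f_Q\in\F$, with $Q\ge2$, satisfy $\|f_i-u\|_2\le\eps$ and $\|f_i-f_j\|_2\ge c_0\eps$ for $i\ne j$. Then $\M\gtrsim c_0^2\min\{\eps^2,\log Q/T\}$.
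\end{lemma}

\begin{proof}
For $0<t\le1$ the points $g_i=u+t(f_i-u)$ lie in $\F$, and $\rho(g_i,g_j)\le4k_2t\eps$. Since $\mathrm{KL}(\mathrm{Poi}(a)\|\mathrm{Poi}(b))\le(a-b)^2/b$, the divergence between the laws of $y$ under $g_i$ and $g_j$ is at most $2T\rho(g_i,g_j)^2\le32k_2^2Tt^2\eps^2$. Take $t^2=\min\{1,\log Q/(256k_2^2T\eps^2)\}$, so that every divergence is at most $(\log Q)/8$.

Then every test among the $g_i$ has worst-case error probability at least $1/3$. This follows from Fano's inequality if $Q\ge4$, and from Pinsker's inequality for two points otherwise. Hence $\M\ge(c_0t\eps)^2/12$.
\end{proof}

The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:pack}
For integers $1\le s\le M/2$, there are at least $(M/s)^{0.4s}$ subsets of $\{1,\dots,M\}$ of size $s$ whose pairwise symmetric differences exceed $s/10$.
\end{lemma}

\begin{lemma}\label{lem:embed}
Let $D$ be the DCT or DHT and let $1\le m\le p-1$. There are an integer $M\ge2$ with $m/2<M\le m+1$, and a non-negative $p\times M$ matrix $\Phi$ with unit column sums, such that for all $v\in\R^M$,
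\[
\|\bar D^\top\Phi v\|_0\le m,\qquad \frac{M}{4p}\|v\|_2^2\le\|\Phi v\|_2^2\le\frac{2M}{p}\|v\|_2^2 .
\]
\end{lemma}

It suffices to construct a family as in Lemma \ref{lem:fano} with $c_0\ge c$ and $\log Q\gtrsim\nu\ell$. In each case $S$ runs over a family from Lemma \ref{lem:pack}, and $v_S=\one_S/s$. Since $R_q=s_2^{1-q/2}\eps^q$, H\"older's inequality shows that for a probability vector $f$,
\begin{equation}\label{eq:member}
\|f-u\|_2\le\eps\ \text{ and }\ \|\bar D^\top f\|_0\le s_2\quad\Longrightarrow\quad f\in\F .
\end{equation}

\emph{The DWT.} Take $M=p$ and $s=\lfloor\min\{\nu,p/2\}\rfloor$. Put $c_q=(2^{q/2}-1)^{1/q}$ and $t=c_q\eps\sqrt s\le1$, and let $f_S=u+t(v_S-u)$. A coordinate vector $e_i$ has one Haar coefficient of modulus $2^{-j/2}$ at each scale $j\ge1$, so $\|\bar D^\top e_i\|_q^q\le c_q^{-q}$. Therefore
\[
\|\bar D^\top f_S\|_q^q\le s(t/s)^qc_q^{-q}=s^{1-q/2}\eps^q\le R_q .
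\]
The $f_S$ lie within $\eps$ of $u$ and are $c_q\eps/\sqrt{10}$-separated. Also $\log Q\ge0.4s\log(p/s)\gtrsim H(\nu)$.

\emph{Flat bases with $p\eps^2\le1/\log p$.} Here $\nu=\min\{s_2,p\}$. Take $s=\lfloor\min\{s_2,(p-1)/2\}\rfloor$ and $S\subset\{2,\dots,p\}$. Let
\[
f_S=u+\frac{\eps}{\sqrt{18s}}\sum_{k\in S}\pm d_k .
\]
With random signs, Hoeffding's inequality bounds the probability that a given coordinate is negative by $\exp(-9/(2p\eps^2))\le p^{-4}$. So some choice of signs gives $f_S\succeq0$, and then $f_S\in\F$ by \eqref{eq:member}. These points are $\eps/\sqrt{180}$-separated, and $\log Q\gtrsim H(\nu)$.

\emph{Flat bases, remaining case.} Put $K=\max\{1,p\eps^2\}$, so that $\nu=\min\{s_2,p\}/K$. Apply Lemma \ref{lem:embed} with $m=\min\{\lfloor s_2\rfloor,p-1\}$. Then $\nu/4\le M/K\le2\nu$. Let $s=\max\{1,\lfloor M/(2K)\rfloor\}$. Since $\nu\ge1$, we have $s\asymp\nu$ and $M/s\ge\max\{2,K/4\}$. Put
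\[
f_S=u+t(\Phi v_S-u),\qquad t^2=\min\Big\{1,\frac{\eps^2ps}{2M}\Big\}.
\]
Then $\|f_S-u\|_2\le t\|\Phi v_S\|_2\le\eps$, so $f_S\in\F$ by \eqref{eq:member}. For $S\neq S'$,
\[
\|f_S-f_{S'}\|_2^2\ge\frac{t^2M}{40ps}\ge\frac{\eps^2}{160}.
\]
Finally, $\log Q\ge0.4s\log(M/s)\gtrsim\nu\log(e+p\eps^2)$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

We use the following form of Maurey's method, which is proved in the appendix.

\begin{lemma}\label{lem:round}
Let $\|z\|_1^2\le s$, $N\ge1$ and $\Delta=\sqrt s/N$. Obtain $\tilde z$ by rounding each $z_j$, independently and without bias, to one of the two neighbouring multiples of $\Delta$. Then $\sigma_j^2:=\mathrm{Var}(\tilde z_j)\le\Delta|z_j|$. With probability at least $0.9$, $\tilde z$ lies in
\[
\mathcal G(s,N)=\{x\in\Delta\mathbb Z^p:\|x\|_1\le10\sqrt s\},
\]
and $\log|\mathcal G(s,N)|\le CH(N)$.
\end{lemma}

In particular $\E\|\tilde z-z\|_2^2\le s/N$. Taking $N=32s$ gives
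\begin{equation}\label{eq:oneball}
\log\mathcal N(\{z:\|z\|_1^2\le s\},1/4)\le CH(s)\qquad(s\ge1).
\end{equation}

\emph{Step 1: the diameter.} Let $f\in\F$ and $r=\|f-u\|_2>0$. Then $s_1(r)\ge1$ because $r\le1$, and $s_2(r)\ge1$ because $r^q\le R_q$. For flat bases, $\|D^\top f\|_\infty\le\sqrt{2/p}$ gives $r^2\le(2/p)^{1-q/2}R_q$, that is, $s_1(r)s_2(r)\ge p/2$. Hence $\nu(r/\sqrt2)\ge1$, and the estimator $u$ has risk at most $2\eps_0^2$.

\emph{Step 2: local entropy.} Let $f,g\in\F$ with $\|f-g\|_2\le t$, where $t\ge\eps$. Then $\|f-g\|_1\le2\le2t\sqrt{s_1(\eps)}$. By H\"older's inequality,
\[
\|D^\top(f-g)\|_1\le(2R_q)^{1/(2-q)}\,t^{2(1-q)/(2-q)}\le2t\sqrt{s_2(\eps)} .
\]
So $(f-g)/t\in W(4\bar s_1,4\bar s_2)$, with $U=D^\top$ and $\bar s_i=\min\{s_i(\eps),p\}$.

For the DWT, or if $\max\{s_1,s_2\}\ge p$, we have $\nu=\min\{\bar s_1,\bar s_2\}$ and apply \eqref{eq:oneball}. Otherwise we apply Theorem \ref{thm:entropy} with $\kappa=\sqrt2$ and $h=32\nu$. In both cases
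\begin{equation}\label{eq:local}
\log\mathcal N(\F\cap B(f,t),t/4)\le\Xi:=C\omega H(\nu)\qquad\text{for all }f\in\F,\ t\ge\eps,
\end{equation}
and we may assume that $\Xi\ge1$.

\emph{Step 3: least squares on a net.} Put $r^2=\eps^2+\Xi/T$. Let $\mathcal E\subset\F$ be a maximal set with pairwise distances greater than $r$, and let $\hat f$ minimize $\|y-TAg\|_2$ over $g\in\mathcal E$. Choose $f_0\in\mathcal E$ within $r$ of $f^*$, so that $\rho(f_0,f^*)\le2k_2r$.

By \eqref{eq:local}, $\F\cap B(f,t)$ is covered by $e^\Xi$ balls of radius $t/2$ centred in $\F$. Applying this $j$ times, and then \eqref{eq:local} once more, gives $|\mathcal E\cap B(f_0,2^jr)|\le e^{(j+1)\Xi}$.

Let $g\in\mathcal E$ satisfy $2^{j-1}r<\|g-f_0\|_2\le2^jr$, and write $\rho=\rho(g,f_0)$. If $j$ exceeds a constant $j_0$, Assumption \ref{as:2} gives $\rho\ge\max\{4\rho(f_0,f^*),\ k_12^{j-2}r\}$. Put $x=nA(g-f_0)$. If $\hat f=g$, then
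\[
2\langle y-TAf^*,x\rangle\ \ge\ T\big(\rho(g,f^*)^2-\rho(f_0,f^*)^2\big)\ \ge\ T\rho^2/2 .
\]
We have $\|x\|_\infty\le1/2$ and $\sum_i x_i^2\,\E y_i\le T\rho^2$. A Poisson variable $Y$ with mean $\mu$ satisfies $\E e^{\lambda(Y-\mu)}\le e^{\mu\lambda^2}$ for $|\lambda|\le1$. Chernoff's bound with parameter $1/8$ therefore gives $\PP(\hat f=g)\le e^{-T\rho^2/64}$.

Since $Tr^2\ge\Xi\ge1$, a union bound gives, after increasing $j_0$,
\[
\PP\big(2^{j-1}r<\|\hat f-f_0\|_2\le2^jr\big)\le\exp\big((j+1)\Xi-c4^jTr^2\big)\le e^{-c4^j/2}\qquad(j\ge j_0).
\]
Summing over $j$ yields $\E\|\hat f-f^*\|_2^2\le Cr^2$. \qed

\subsection{Proof of Theorem \ref{thm:entropy}}

Rounding a vector in one basis gives a noisy picture of it in the other. With $N\asymp h\log p$ the noise is uniformly small, which gives the classical bound. With $N\asymp h$ a small constant fraction of the coordinates is corrupted. The following lemma, proved in the appendix, will show that no vector can hide in the corrupted coordinates of both bases.

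\begin{lemma}\label{lem:free}
Let $a=\sum_j\zeta_jG_j$ and $b=\sum_i\zeta'_iG'_i$ be finite sums, where the $\zeta_j,\zeta'_i$ are independent two-valued random variables with mean zero and variance one. Let the $G_j$ be commuting symmetric $p\times p$ matrices, and likewise the $G'_i$. Suppose that $0<\eta\le(400\log(50p))^{-2}$ and that:
\begin{enumerate}
\item[(i)] $\sum_j\|G_j\|^2\le1$ and $\sum_i\|G'_i\|^2\le1$, in the operator norm;
\item[(ii)] the two values of each summand $\zeta_jG_j$ or $\zeta'_iG'_i$ differ by at most $\eta$ in the operator norm;
\item[(iii)] for all vectors $x_j,y_i\in\R^p$,
\[
\sum_{i,j}\langle x_j,G'_iG_jy_i\rangle\le\eta\Big(\sum_j\|x_j\|_2^2\Big)^{1/2}\Big(\sum_i\|y_i\|_2^2\Big)^{1/2}.
\]
\end{enumerate}
Then with probability at least $0.9$, the spectral projections satisfy
\[
\one(|a|\ge100)+\one(|b|\ge100)\preceq1.5\,\mathrm{Id}.
\]
\end{lemma}

Write $W=W(s_1,s_2)$. Fix $w\in W$ and put $z=Uw$. For $\theta\ge1$ let $N=\theta h$, and let $\tilde z$ be the rounding of $z$ from Lemma \ref{lem:round} with $s=s_2$. Write $\tilde z_j-z_j=\sigma_j\zeta_j$, omitting the indices with $\sigma_j=0$, and put $\alpha_j=\sqrt{\theta s_1}\,\sigma_j$. Then
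\begin{equation}\label{eq:noise}
U^\top\tilde z=w+\frac{\xi}{\sqrt{\theta s_1}},\qquad
\xi_i=\sum_j\zeta_j\alpha_jU_{ji},\qquad
\frac{\kappa^2}{p}\alpha_j^2\le\frac{|z_j|}{\sqrt{s_2}} .
\end{equation}
In particular $\E\xi_i^2\le1$. The two values of each summand of $\xi_i$ differ by at most $\sqrt{\theta s_1}\,\Delta\kappa/\sqrt p=N^{-1/2}$.

\medskip
\emph{Step 1: the classical bound.} Take $\theta=C_\delta\log p$. By Bernstein's inequality, $\|\xi\|_\infty\le\delta^2\sqrt\theta/4$ with probability at least $1/2$. So some $\tilde z\in\mathcal G(s_2,N)$ has $\|U^\top\tilde z-w\|_\infty\le\delta^2/(4\sqrt{s_1})$. If $w,w'\in W$ share such a $\tilde z$, then
\[
\|w-w'\|_2^2\le\|w-w'\|_1\|w-w'\|_\infty\le\delta^2 .
\]
Thus $\log\mathcal N(W,\delta)\le C_\delta H(h\log p)$.

For the other bound we may enlarge $s_1$, and so assume that $h\ge C_0(\log p)^6$ for a large absolute constant $C_0$. We must prove that $\log\mathcal N(W,\delta)\le C_\delta H(h)$. From now on $\theta=4\cdot10^8$.

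\medskip
\emph{Step 2: two lists.} Let $w\in W$ be a unit vector. Let $\tilde w$ be a rounding of $w$ with $s=s_1$ and the same $N$, independent of $\tilde z$. Primes denote the analogues of \eqref{eq:noise} for $\tilde w$, in which $(s_1,w,U^\top)$ and $(s_2,z,U)$ are exchanged. Define
\begin{align*}
I&=\{i:|(U^\top\tilde z)_i|\ge0.02/\sqrt{s_1}\},& S&=\{i:|w_i|\ge0.01/\sqrt{s_1}\},\\
J&=\{j:|(U\tilde w)_j|\ge0.02/\sqrt{s_2}\},& \Lambda&=\{j:|z_j|\ge0.01/\sqrt{s_2}\}.
\end{align*}
Then $|S|\le100s_1$ and $|\Lambda|\le100s_2$. We claim that, with positive probability, $\tilde z\in\mathcal G(s_2,N)$, $\tilde w\in\mathcal G(s_1,N)$, and
\begin{gather}
\|w_I\|_2^2\ge0.96,\qquad\|(Uw)_J\|_2^2\ge0.96,\label{eq:energy}\\
\|x_{I\setminus S}\|_2^2+\|(Ux)_{J\setminus\Lambda}\|_2^2\le1.5\|x\|_2^2\quad\text{for all }x\in\R^p.\label{eq:nohide}
\end{gather}

If $i\notin I$, then $|w_i|<0.03/\sqrt{s_1}$ or $|\xi_i|>200$. Coordinates of the first kind contribute at most $0.03$ to $\|w\|_2^2$. Those of the second kind contribute at most $200^{-2}$ in expectation, hence at most $0.01$ with probability at least $0.9$. The same argument applies to $J$. So \eqref{eq:energy} fails with probability at most $0.2$.

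For \eqref{eq:nohide}, call $j$ \emph{heavy} if $|z_j|>\log p/\sqrt{s_2}$ and \emph{light} otherwise. Since $\|z\|_2=1$, the heavy coordinates have total absolute value at most $\sqrt{s_2}/\log p$. By \eqref{eq:noise}, their contribution to $\xi_i$ has variance at most $1/\log p$, and its summands are bounded by $N^{-1/2}\le1/\log p$. By Bernstein's inequality, with probability at least $0.99$ this contribution is at most $100$ in absolute value for every $i$.

Every $i\in I\setminus S$ has $|\xi_i|>200$. On the event just described, it therefore has $|a_{ii}|\ge100$, where
\[
a=\sum_{j\text{ light}}\zeta_jG_j,\qquad G_j=\alpha_j\diag(U_{j1},\dots,U_{jp}).
\]
In the same way, with probability at least $0.99$, every $j\in J\setminus\Lambda$ has $|(UbU^\top)_{jj}|\ge100$, where
\[
b=\sum_{i\text{ light}}\zeta'_iG'_i,\qquad G'_i=\alpha'_i\,U^\top\diag(U_{1i},\dots,U_{pi})\,U .
\]
So \eqref{eq:nohide} follows from the conclusion of Lemma \ref{lem:free}.

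We check the hypotheses of that lemma with $\eta=\log p/\sqrt h$, which is small enough by the choice of $C_0$. Condition (i) follows from \eqref{eq:noise}, and (ii) holds because $N^{-1/2}\le\eta$. For light indices, \eqref{eq:noise} gives
\[
\alpha_j^2\le\frac{s_1\log p}{h},\qquad(\alpha'_i)^2\le\frac{s_2\log p}{h}.
\]
Expanding the products,
\[
\sum_{i,j}\langle x_j,G'_iG_jy_i\rangle=\sum_{k,l}U_{kl}\,\Gamma_{kl}\,\Gamma'_{kl},\qquad
\Gamma_{kl}=\sum_j\alpha_j(Ux_j)_kU_{jl},\quad
\Gamma'_{kl}=\sum_i\alpha'_iU_{ki}(y_i)_l .
\]
The rows and columns of $U$ are orthonormal, so
\[
\sum_{k,l}\Gamma_{kl}^2=\sum_j\alpha_j^2\|x_j\|_2^2,\qquad
\sum_{k,l}(\Gamma'_{kl})^2=\sum_i(\alpha'_i)^2\|y_i\|_2^2 .
\]
By the Cauchy--Schwarz inequality, (iii) holds with constant $\frac{\kappa}{\sqrt p}\cdot\frac{\sqrt{s_1s_2}\,\log p}{h}=\eta$.

The total failure probability is at most $0.2+0.2+0.02+0.1<1$, which proves the claim. For each unit vector $w\in W$, fix one successful outcome and assign its pair $(I,J)$ to $w$. The pair is a function of $(\tilde z,\tilde w)$, so at most $e^{CH(h)}$ pairs occur.

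\medskip
\emph{Step 3: a small set of correlated directions.} We claim that there is a set $\mathcal V$ of unit vectors, with $\log|\mathcal V|\le CH(h)$, such that every unit vector $w\in W$ has $\langle w,v\rangle\ge1/4$ for some $v\in\mathcal V$.

For each pair $(I,J)$ that occurs, fix \emph{one} pair $(S,\Lambda)$ satisfying \eqref{eq:nohide}, with $|S|\le100s_1$ and $|\Lambda|\le100s_2$. Let $w$ be \emph{any} unit vector to which $(I,J)$ is assigned. By \eqref{eq:energy} and \eqref{eq:nohide},
\[
1.92\le1.5+\|w_S\|_2^2+\|(Uw)_\Lambda\|_2^2 .
\]
So one of the last two norms is at least $0.45$.

Suppose that $\|w_S\|_2\ge0.45$. For a fresh rounding $\tilde z$ of $Uw$, \eqref{eq:noise} gives $\E\|(U^\top\tilde z-w)_S\|_2^2\le100/\theta$. So there is $\tilde z\in\mathcal G(s_2,N)$ for which $g=(U^\top\tilde z)_S$ is within $0.1$ of $w_S$. Then $v=g/\|g\|_2$ satisfies
\[
\langle w,v\rangle\ge\|g\|_2-0.1\ge1/4 .
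\]
This $v$ is determined by $(I,J)$ and $\tilde z$. The other case is symmetric, and the claim follows.

\medskip
\emph{Step 4: iteration.} Apply Step 3 to $W(4s_1,4s_2)$. Every $w\in W$ with $\|w\|_2\ge1/2$ then lies in one of $e^{CH(h)}$ compact convex sets of the form $\{x\in W:\langle x,v\rangle\ge1/8\}$. If $w_v$ is the point of least norm in that set, then
\[
\|w-w_v\|_2^2\le\|w\|_2^2-\|w_v\|_2^2\le63/64=:r^2 .
\]
Hence $w-w_v\in r\,W(5s_1,5s_2)$. The vectors of $W$ with $\|w\|_2<1/2$ lie in $r\,W(5s_1,5s_2)$ as well. Therefore
\[
\mathcal N(W(s_1,s_2),\delta)\le e^{CH(h)}\,\mathcal N(W(5s_1,5s_2),\delta/r).
\]
Each repetition multiplies $h$ by $25$. After $O(1+\log(1/\delta))$ repetitions the radius exceeds one, and a single ball suffices. \qed

\subsection{Proofs of Corollary \ref{cor:rate} and Proposition \ref{prop:design}}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
We have $T\eps_*^2\le H(\nu(\eps_*))$, with equality unless $\eps_*=\eps_0$. Also $\ell\le\log(e+p/\nu)$, because $\nu\le s_1$. So Theorems \ref{thm:lower} and \ref{thm:upper} give
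\[
\frac{\ell}{\log(e+p/\nu)}\,\eps_*^2\ \lesssim\ \M\ \lesssim\ \omega\,\eps_*^2,
\]
and $\omega$ may be replaced by $1$ if $\eps_*=\eps_0$. This proves (a), (b) and the first case of (c).

If $s_2\ge p$, then $\omega=1$ and $p/\nu=\max\{1,p\eps_*^2\}$, which gives the second case. In the third case $\ell\ge\gamma\log p$. Moreover, either $\nu\ge(\log p)^6$ and $\omega\le2$, or $\nu=1$. In the latter case $\eps_*=\eps_0$, because $\nu$ is strictly decreasing on the range $p\eps^2>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:design}]
For $f,g\in\F$ we have $\sqrt nA(f-g)=\frac14\tilde A(f-g)$, where $\tilde A$ has independent symmetric entries $\pm n^{-1/2}$. Let $V=D$ if $s_2\le s_1$, and $V=\mathrm{Id}$ otherwise. By \cite[Lemma 5.1]{BDDW} and a union bound, if $n\ge CH(\tilde K)$, then with probability at least $1-2e^{-cn}$,
\[
\tfrac12\|x\|_2\le\|\tilde AVx\|_2\le\tfrac32\|x\|_2\qquad\text{for all $\tilde K$-sparse }x .
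\]
Split $x=V^\top(f-g)$ into blocks $x^0,x^1,\dots$ of $\tilde K$ coordinates, in decreasing order of magnitude. If $\tilde K=p$, or if $V=D$ and $q=0$, only $x^0$ is non-zero. Otherwise, if $V=D$,
\[
\sum_{j\ge1}\|x^j\|_2\le\tilde K^{1/2-1/q}\sum_{j\ge0}\|x^j\|_q\le\tilde K^{1/2-1/q}(2R_q)^{1/q}\le\eps .
\]
If $V=\mathrm{Id}$, the same computation applies with $q=1$ and $R_1=1$. The triangle inequality now gives $\frac12\|x\|_2-2\eps\le\|\tilde AVx\|_2\le\frac32(\|x\|_2+\eps)$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:pack}}

Choose the sets greedily. There are at least $(M/s)^s$ candidates, and each choice excludes at most $\sum_{j\le s/10}\binom Mj\le(10eM/s)^{s/10}$ of them. Since $(10e)^{1/10}\le\sqrt2\le\sqrt{M/s}$, at least $(M/s)^{0.4s}$ sets are chosen. \qed

\subsection{Proof of Lemma \ref{lem:embed}}

For the DHT, let $M$ be the largest power of two not exceeding $m+1$. Let the columns of $\Phi$ be the uniform distributions on the $M$ dyadic blocks of length $p/M$. Their span is spanned by $M$ Hadamard vectors, one of which is constant, and $\|\Phi v\|_2^2=(M/p)\|v\|_2^2$.

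The non-constant DCT vectors are $\sqrt{2/p}\,(\cos kt_x)_{x=1}^p$ for $1\le k\le p-1$, where $t_x=\pi(2x-1)/(2p)$. Let $M=\lceil m/2\rceil+1$ and $\phi_j=\pi(2j-1)/(2M)$. Put $\lambda_k=1-k/(m+1)$, and let $F(t)=1+2\sum_{k=1}^m\lambda_k\cos kt\ge0$ be the Fej\'er kernel. Define
\[
\Phi_{xj}=\frac{F(t_x-\phi_j)+F(t_x+\phi_j)}{2p}.
\]
With $\hat v_k=\sum_jv_j\cos k\phi_j$, we have
\[
(\Phi v)_x=\frac1p\Big(\hat v_0+2\sum_{k=1}^m\lambda_k\hat v_k\cos kt_x\Big),\qquad
p\|\Phi v\|_2^2=\hat v_0^2+2\sum_{k=1}^m\lambda_k^2\hat v_k^2 .
\]
The first identity gives the column sums and the sparsity. Orthogonality of the DCT of order $M$ gives $\hat v_0^2+2\sum_{k=1}^{M-1}\hat v_k^2=M\|v\|_2^2$. The lower bound follows because $\lambda_k\ge1/2$ for $k\le M-1$. The upper bound follows because $m\le2M-2$, $\hat v_M=0$ and $\hat v_{2M-k}=-\hat v_k$. \qed

\subsection{Proof of Lemma \ref{lem:round}}

If $|z_j|/\Delta$ has fractional part $t$, then $\sigma_j^2=\Delta^2t(1-t)\le\Delta|z_j|$. Rounding never reverses a sign, so $\E\|\tilde z\|_1=\|z\|_1$, and Markov's inequality gives the probability bound. With $k=\lfloor10N\rfloor$, there are at most $2^k\binom{p+k}{k}\le(2e(1+p/k))^k$ integer vectors of $\ell_1$-norm at most $k$. \qed

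\subsection{Proof of Lemma \ref{lem:free}}

Let $\mathcal L$ be the finite-dimensional Hilbert space of $\R^p$-valued functions of $(\zeta,\zeta')$, with inner product $\E\langle v,v'\rangle$ and norm $\|\cdot\|_{\mathcal L}$. Each $v\in\mathcal L$ has a unique orthogonal expansion in multilinear monomials of the variables, which defines its degree. Random matrices act on $\mathcal L$ by multiplication.

Write $v=v_0+\zeta_jv_1$ with $v_0,v_1$ independent of $\zeta_j$, and put $\partial_jv=v_1$. Then $\partial_j^*v=\zeta_jv_0$. The operator $n_j=\partial_j^*\partial_j$ projects onto the monomials containing $\zeta_j$, and $\partial_j\partial_j^*=1-n_j$. Define $\partial'_i$ in the same way. Operators belonging to different variables commute. Put
\[
\mathcal D(v)=\sum_j\|\partial_jv\|_{\mathcal L}^2+\sum_i\|\partial'_iv\|_{\mathcal L}^2 .
\]
On functions that are homogeneous of degree $k$ this equals $k\|v\|_{\mathcal L}^2$, and it is additive over homogeneous parts.

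\medskip
\emph{Step 1: creation and annihilation operators.} We have $\zeta_j^2=1+\gamma_j\zeta_j$, where $\gamma_j$ is the sum of the two values of $\zeta_j$. These values have opposite signs, so $|\gamma_j|\|G_j\|\le\eta$ by (ii). Multiplication by $\zeta_j$ equals $\partial_j+\partial_j^*+\gamma_jn_j$. Hence $a=a_-+a_++a_0$, where
\[
a_-=\sum_j\partial_jG_j,\qquad a_+=a_-^*,\qquad a_0=\sum_j\gamma_jn_jG_j .
\]
Because the $G_j$ commute, (i) gives
\[
a_-a_+-a_+a_-=\sum_j(1-2n_j)G_j^2\preceq1 .
\]
Thus $\|a_+v\|_{\mathcal L}\le\|a_-v\|_{\mathcal L}+\|v\|_{\mathcal L}$.

Let $\mathcal L_0$ be the subspace of functions of degree at most $1/\eta$. On a monomial of degree $k$, $a_0$ acts as a matrix of norm at most $k\eta$. So $a_0$ is a contraction on $\mathcal L_0$, and
\begin{equation}\label{eq:aminus}
\|av\|_{\mathcal L}\le2\|a_-v\|_{\mathcal L}+2\|v\|_{\mathcal L}\qquad(v\in\mathcal L_0).
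\end{equation}
The same holds for $b$.

For $x,x'\in\mathcal L_0$, condition (iii) and the Cauchy--Schwarz inequality give
\[
\E\langle x',b_-a_+x\rangle=\sum_{i,j}\E\langle\partial_jx',G'_iG_j\partial'_ix\rangle
\le\eta\sqrt{\mathcal D(x')\mathcal D(x)}\le\|x'\|_{\mathcal L}\|x\|_{\mathcal L}.
\]
Since $b_-a_+$ preserves degrees, this shows that
\begin{equation}\label{eq:cross}
\|b_-a_+x\|_{\mathcal L}\le\|x\|_{\mathcal L}\qquad(x\in\mathcal L_0).
\end{equation}

\medskip
\emph{Step 2: the bound for low-degree functions.} Let $v\in\mathcal L_0$. Split it orthogonally as $v=v'+v''$, where $v'$ is its projection onto the eigenspaces of $a_+a_-$ with eigenvalue greater than one. The operator $a_+a_-$ preserves degrees, so $v',v''\in\mathcal L_0$.

We have $\|a_-v''\|_{\mathcal L}\le\|v''\|_{\mathcal L}$. Also $v'=a_+x$ with $x=a_-(a_+a_-)^{-1}v'\in\mathcal L_0$, where the inverse is taken on those eigenspaces, and $\|x\|_{\mathcal L}\le\|v'\|_{\mathcal L}$. So \eqref{eq:cross} gives $\|b_-v'\|_{\mathcal L}\le\|v'\|_{\mathcal L}$. By \eqref{eq:aminus},
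\[
\|av''\|_{\mathcal L}\le4\|v''\|_{\mathcal L},\qquad\|bv'\|_{\mathcal L}\le4\|v'\|_{\mathcal L}.
\]
Let $P_a=\one(|a|>50)$ and $P_b=\one(|b|>50)$. Then
\[
\|P_av\|_{\mathcal L}\le\|v'\|_{\mathcal L}+0.08\|v''\|_{\mathcal L},\qquad
\|P_bv\|_{\mathcal L}\le\|v''\|_{\mathcal L}+0.08\|v'\|_{\mathcal L}.
\]
Hence $\E\langle v,(P_a+P_b)v\rangle\le1.08^2\|v\|_{\mathcal L}^2$.

Let $\psi$ be the even function that is $0$ on $[0,50]$, is $1$ on $[100,\infty)$, and is linear in between. Put $X=\psi(a)+\psi(b)$, so that $0\preceq X\preceq P_a+P_b\preceq2\,\mathrm{Id}$. For an arbitrary $v\in\mathcal L$, the component orthogonal to $\mathcal L_0$ has squared norm at most $\eta\mathcal D(v)$. Therefore
\begin{equation}\label{eq:dirichlet}
\big(\E\langle v,Xv\rangle\big)^{1/2}\le1.08\|v\|_{\mathcal L}+\sqrt{2\eta\mathcal D(v)}\qquad(v\in\mathcal L).
\end{equation}

\medskip
\emph{Step 3: the operator norm.} Let $\lambda=4\log(50p)$, so that $\lambda\sqrt\eta\le0.01$. Put $V=e^{\lambda X/2}$ and $Z=\E\tr e^{\lambda X}=\E\|V\|_F^2$.

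Use the superscripts $\pm$ for the two values of $\zeta_j$, with the other variables fixed. The matrices $a^+$ and $a^-$ commute and $\psi$ is $1$-Lipschitz, so
\[
\|X^+-X^-\|\le|\zeta_j^+-\zeta_j^-|\,\|G_j\|\le\eta .
\]
Let $X_t=(1-t)X^-+tX^+$. Duhamel's formula and H\"older's inequality for Schatten norms give
\[
\|V^+-V^-\|_F\le\frac\lambda2\|X^+-X^-\|\max_{0\le t\le1}\|e^{\lambda X_t/2}\|_F .
\]
By Weyl's inequality, the maximum is at most $e^{\lambda\eta/2}\|V\|_F\le2\|V\|_F$, whichever value $\zeta_j$ takes. Since $\partial_jV=(V^+-V^-)/(\zeta_j^+-\zeta_j^-)$, we get $\|\partial_jV\|_F\le\lambda\|G_j\|\|V\|_F$. The same holds for $\partial'_i$.

By (i), the sum of $\mathcal D$ over the columns of $V$ is therefore at most $2\lambda^2Z$. Applying \eqref{eq:dirichlet} to these columns and using Minkowski's inequality,
\[
\big(\E\tr Xe^{\lambda X}\big)^{1/2}\le(1.08+2\lambda\sqrt\eta)\sqrt Z\le1.1\sqrt Z .
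\]
That is, $\E\tr\big[(X-1.21\,\mathrm{Id})e^{\lambda X}\big]\le0$.

Each eigenvalue of $X$ contributes at least $-1.21e^{1.21\lambda}$ to this trace. An eigenvalue above $1.5$ contributes at least $0.29e^{1.5\lambda}$. Hence
\[
\PP(\|X\|>1.5)\le5p\,e^{-0.29\lambda}\le0.1 .
\]
Since $\one(|a|\ge100)+\one(|b|\ge100)\preceq X$, the lemma follows. \qed

\end{document}
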